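\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\kb}{\bar k}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Jacobians in supersingular isogeny classes]{Jacobians in isogeny classes of supersingular abelian threefolds in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p$ odd and $n\ne2$, and outside twelve explicit fields, we determine the isogeny classes of supersingular abelian threefolds over $\F_{p^n}$ that contain a Jacobian. We also find all squares $q$ for which there is a maximal, or a minimal, curve of genus $3$ over $\F_q$. Both exist as soon as $q>64$.
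\end{abstract}

\maketitle

\section*{Introduction}

Let $k=\F_q$ with $q=p^n$. The number of points of a curve over $k$ depends only on the isogeny class of its Jacobian, so the search for curves with many points leads one to ask which isogeny classes contain a Jacobian. In dimension $2$ the answer is known \cite{hnr}. In dimension $3$, let $X$ be a principally polarized abelian variety over $k$ which is indecomposable over $\kb$. Then $X$ is the Jacobian of a curve over $\kb$ \cite{ou}. If this curve is hyperelliptic, both $X$ and its quadratic twist are Jacobians over $k$; otherwise exactly one of them is \cite[Appendix]{lauter}. In odd characteristic the quadratic character of the modular form $\chi_{18}$ tells which one. This was suggested by Serre and proved in \cite{lrz,ritz}, but the character is hard to control on a given isogeny class.

Nart and Ritzenthaler \cite{nr} settled the question for supersingular threefolds when $p=2$, by means of explicit models of supersingular quartics. They found that for $n>6$ a class contains a Jacobian if and only if its twist does, and they raised the question of other characteristics.

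For odd $p$, earlier work known to us concerns mainly the classes of \emph{maximal} and \emph{minimal} curves, which have $q+1+6\sqrt q$ and $q+1-6\sqrt q$ points. Ibukiyama \cite{ibu} proved that for every odd $p$ some genus $3$ curve over $\F_p$ is maximal over $\F_{p^2}$. This gives a maximal curve if $n\equiv2\pmod4$ and a minimal one if $n\equiv0\pmod 4$. The opposite signs are available when there is a superspecial hyperelliptic curve of genus $3$. Such a curve exists for $p\ge7$ if $p\equiv3\pmod4$, and by computation if $7\le p<10^4$, but its existence in general is an open problem \cite{ookyn}. We prove the following (Theorems \ref{neg} and \ref{pos}).\bigskip

{\bf Result.} {\em Let $p$ be odd. Suppose that $n$ is odd and $p\ge7$, or that $\sqrt q\ge18(p-1)$. An isogeny class of supersingular abelian threefolds over $k$, with Weil polynomial $F$, fails to contain a Jacobian exactly in the following cases, where $\eps=\pm1$:
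\begin{enumerate}[\rm(i)]
\item $n$ is even, $p\equiv\pm2\pmod5$, and $F$ is divisible by $x^4+\eps\sqrt q\,x^3+qx^2+\eps q\sqrt q\,x+q^2$;
\item $n$ is even, $p\equiv7\pmod{12}$, and $F=(x+\eps\sqrt q)^2(x^4-qx^2+q^2)$;
\item $q=p\equiv1\pmod4$ and $F=(x^2+p)(x^2-p)^2$.
\end{enumerate}}\bigskip

The hypothesis holds for all $n>6$, so that together with \cite{nr} the classification is complete in that range in every characteristic. It leaves out only the fields $\F_{p^2}$ and the twelve fields with
$$q=3,\ 3^3,\ 3^4,\ 3^5,\ 3^6,\ 5,\ 5^3,\ 5^4,\ 5^5,\ 7^4,\ 11^4,\ 13^4.$$
Over these fields the listed classes still contain no Jacobian, but we do not obtain a full classification. We do settle the two extremal classes over every field of square order.\bigskip

{\bf Corollary.} {\em Let $q$ be a square prime power. There is a maximal curve of genus $3$ over $\F_q$ if and only if $q\ne4,16$. There is a minimal one if and only if $q\ne4,9,16,25,64$.}\bigskip

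The case $p=2$ is in \cite{nr}. For the primes $p\equiv1\pmod4$ with $13\le p\le1201$ we need the computation of \cite{ookyn}; nothing else depends on a machine.

In place of explicit models we use the pencils of Moret-Bailly \cite{mb} which rule the supersingular locus \cite{lo}. All rational members of such a pencil are $k$-isogenous. We show that $\chi_{18}$ has a zero of odd order on a suitable pencil, and then Weil's bound produces both values of its quadratic character. Theta constants on supersingular families, and their relation with the hyperelliptic locus, were studied before in \cite{mb,oort,pieper1,pieper2}. Over $\F_{p^2}$ Weil's bound is too weak. There we use Ciani quartics with supersingular Legendre quotients, as in \cite{at2,hlp,ohashi}, together with an auxiliary polynomial in the style of Stepanov.

In Sec.~1 we find superspecial representatives of the isogeny classes. Sec.~2 describes the pencils through such a representative. Sec.~3 contains the two existence theorems, and Sec.~4 deduces the classification.

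\section{Supersingular isogeny classes in odd characteristic}

From now on $p$ is odd, and $k_r$ is the extension of $k$ of degree $r$. We write ppav for principally polarized abelian variety, and \emph{decomposable} always means decomposable over $\kb$ as a polarized variety. The Frobenius endomorphism is denoted by $\pi$, and $\zeta_m$ is a primitive $m$-th root of unity.

A supersingular Weil number $\pi$ of degree $2$ comes from an elliptic curve if and only if $p$ does not split in $\Q(\pi)$. Thus the traces of supersingular elliptic curves are as follows \cite{wat}. For $n$ even they are $\pm2\sqrt q$, together with $\pm\sqrt q$ if $p\not\equiv1\pmod 3$ and $0$ if $p\not\equiv1\pmod4$. For $n$ odd they are $0$, together with $\pm\sqrt{3q}$ if $p=3$. Table \ref{tab} lists the Weil polynomials $x^4+ax^3+bx^2+qax+q^2$ of the simple supersingular surfaces \cite[Theorem 2.9]{mn}.

\begin{table}[ht]
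\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
$(a,b)$, $n$ even&condition&$(a,b)$, $n$ odd&condition\\\hline
$(0,0)$&$p\not\equiv1\pmod8$&$(0,0)$&\\
$(0,-q)$&$p\not\equiv1\pmod{12}$&$(0,-q)$&$p\ne3$\\
$(0,2q)$&$p\equiv1\pmod4$&$(0,q)$&\\
$(\pm2\sqrt q,3q)$&$p\equiv1\pmod3$&$(0,-2q)$&\\
$(\pm\sqrt q,q)$&$p\not\equiv1\pmod5$&$(\pm\sqrt{5q},3q)$&$p=5$\\\hline
\end{tabular}\vskip.2cm
\caption{Simple supersingular abelian surfaces}\label{tab}
\end{table}

For a simple supersingular threefold, Honda--Tate theory shows that $\Q(\pi)$ is a sextic field with even local degrees at $p$. Since $\pi^2/q$ is a root of unity, this field is $\Q(\zeta_m)$ with $m=7$ or $9$, and $p$ does not split in its quadratic subfield. If $n$ is even, then $\pi=\pm\sqrt q\,\zeta_m$. If $n$ is odd, then $p$ ramifies, so $p\mid m$ and $\pi=\pm\sqrt{-q}\,\zeta_m$.

An abelian variety is \emph{superspecial} if it is $\kb$-isomorphic to a product of supersingular elliptic curves. A superspecial ppav $A$ has a model $A_0$ over $\F_{p^2}$ with Frobenius $-p$, and all endomorphisms of $A_0$ are defined over $\F_{p^2}$. If $A$ is defined over $k$, then
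$$\gamma=\pi/\sqrt q\quad(n\text{ even}),\qquad\gamma=-\pi^2/q\quad(n\text{ odd})$$
is an automorphism of the ppav $A$. Over $k$, respectively $k_2$, the variety $A$ is the twist of $A_0$ by $\pm\gamma$. Conversely, for $n$ even every automorphism of the ppav $A_0$ is the $\gamma$ of some twist. The Hodge filtration on de Rham cohomology shows that the eigenvalues of $\gamma$ on $\Lie A$, together with their inverses, are the roots modulo $p$ of the characteristic polynomial of $\gamma$.

We shall use the main theorem of \cite{hmnr}: an isogeny class of surfaces has no ppav if and only if $a^2-b=q$, $b<0$, and every prime factor of $b$ is $1$ modulo $3$. In Table \ref{tab} this happens only for $(0,-q)$ with $p\equiv1\pmod3$.

\begin{lem}\label{split}
Let $S/k$ be a simple supersingular abelian variety with a polarization of $p$-power degree. If $\Q(\pi)$ contains an imaginary quadratic field $K$ in which $p$ splits, then $S$ is isogenous to a superspecial ppav.
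\end{lem}

\begin{proof}
The Rosati involution exchanges the two primitive idempotents of $K\otimes\Q_p$. Hence they split the rational Dieudonn\'e module of $S$ into Lagrangian subspaces $N_1$, $N_2$, stable under $\mathsf F$ and $\mathsf V$. As all slopes are $1/2$, there is a Dieudonn\'e lattice $M_1\subset N_1$ with $\mathsf FM_1=\mathsf VM_1$. Let $M_2\subset N_2$ be its dual. Then $M=M_1\oplus M_2$ is self-dual and $\mathsf FM=\mathsf VM$, so it defines the required ppav.
\end{proof}

\begin{prop}\label{rep}
Every isogeny class of supersingular threefolds over $k$, other than those in {\rm(i)} and {\rm(ii)}, contains a superspecial ppav. For $p=7$ the simple classes with $m=7$ contain hyperelliptic Jacobians.
\end{prop}

\begin{proof}
For $p=5,7$ consider the curve $y^2=x^p-x+c$, where $c\in k$ has nonzero absolute trace. It is superspecial, being geometrically a quotient of the Hermitian curve. Its Weil numbers are quadratic Gauss sums times primitive $p$-th roots of unity. With its quadratic twist, it gives the surfaces $(\pm\sqrt q,q)$ and $(\pm\sqrt{5q},3q)$ for $p=5$, and the threefolds with $m=7$ for $p=7$.

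Products of three elliptic curves need no argument. Consider the class of $E\times S$ with $S$ a simple surface. It is enough to represent $S$. If $a=0$ and $x^2+bx+q^2$ belongs to an elliptic curve over $k_2$, we take the Weil restriction of this curve. In the other cases with $a=0$, the prime $p$ splits in $\Q(\pi^2)$, and for $(\pm2\sqrt q,3q)$ it splits in $\Q(\pi)$. So Lemma \ref{split} and \cite{hmnr} apply, unless $(a,b)=(0,-q)$ and $p\equiv1\pmod3$.

In that last case, if $E$ has trace $0$, then $F=x^6+q^3$ and we take the Weil restriction of $E\otimes k_3$. Otherwise $n$ is even, $E$ has trace $\pm2\sqrt q$ and $p\equiv7\pmod{12}$, which is (ii).

There remains $(\pm\sqrt q,q)$ with $p\equiv4\pmod5$. Then $y^2=x^5+1$ is a quotient of the Hermitian curve, and we twist its Jacobian so that $\gamma=\pm\zeta_5$.

Finally, consider the simple threefolds. If $m=9$, then $\pi^3$ comes from an elliptic curve over $k_3$, and we take its Weil restriction. If $m=7$ and $p\ne7$, then $n$ is even and $p$ is inert in $\Q(\sqrt{-7})$. The Jacobian of the Klein quartic is the cube of an elliptic curve with complex multiplication by this field, so it is superspecial. We twist it so that $\gamma=\pm\zeta_7$.
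\end{proof}

\section{A Fermat curve and a ruled surface}

Let $A$ be a superspecial principally polarized threefold over $k$. A point $v\in\PP(\Lie A)$ determines a subgroup $G_v\simeq\alpha_p$ of $A$. Put $B_v=A/G_v$ and let $Y_v$ be its dual. The dual isogeny $Y_v\to A$ induces a polarization on $Y_v$, with kernel $K_v$ of order $p^2$, and $Y_v/K_v=B_v$. Let $\cC$ be the locus where $K_v\simeq\alpha_p^2$. It is defined over $k$.

For $v\in\cC$, the subgroups of order $p$ of $K_v$ form a line $L_v=\PP(\Lie K_v)$. Dividing $Y_v$ by them gives a family of ppavs $X_t$, $t\in L_v$. One member is $A$, and we call it the \emph{vertex}. If $v\in\cC(k)$, then $L_v\simeq\PP^1_k$, and $X_t$ is $k$-isogenous to $A$ for every $t\in L_v(k)$.

We recall the following facts from \cite[\S9.4]{lo} and \cite[\S3]{kyy}.

\begin{enumerate}
\item[(S1)] For the model $A_0/\F_{p^2}$, the locus $\cC$ is the Fermat curve of degree $p+1$. Its $p^3+1$ points over $\F_{p^2}$ will be called \emph{special}.
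\item[(S2)] The $L_v$ are the fibres of the surface $\cP=\PP(\cO(-1)\oplus\cO(1))$ over $\cC$, and the $X_t$ form a family over $\cP$. The vertices form the negative section, whose complement is the total space of $\cO(2)$.
\item[(S3)] If $v$ is not special and $t\in L_v$ is not the vertex, then $X_t$ has $a$-number $1$. In particular, it is indecomposable.
\item[(S4)] Every supersingular principally polarized threefold $X$ admits a unique minimal isogeny $Z\to X$ with $Z$ superspecial. The induced polarization of $Z$ has kernel $Z[p]$, $\alpha_p^2$ or $0$, according as the $a$-number of $X$ is $1$, $2$ or $3$.
\end{enumerate}

\begin{lem}\label{points}\mbox{}
\begin{enumerate}[a)]
\item $|\cC(k)|\ge q+1-p(p-1)\sqrt q$.
\item If $n$ is odd and the order $r$ of $\gamma$ is prime to $p$, then $|\cC(k)|=q+1$.
\item The special points of $\cC(k)$ are eigenvectors of $\gamma$. If $\gamma$ is not a scalar on $\Lie A$, there are at most $p+2$ of them.
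\end{enumerate}
\end{lem}

\begin{proof}
The first item is Weil's bound. For the second, the Fermat curve has Frobenius $-p$ over $\F_{p^2}$, and $\cC\otimes k_2$ is its twist by $\gamma$. So the Weil numbers of $\cC/k$ lie in $\sqrt p\,\Q(\zeta_{4r})$. Their sum is rational and $\sqrt p\notin\Q(\zeta_{4r})$, so the sum is zero.

A special point of $\cC(k)$ is fixed by the Galois actions attached to $A$ and to $A_0$, and these differ by $\gamma$. The fixed points of a nontrivial automorphism of $\PP^2$ lie in the union of a line and a point. This gives the last item.
\end{proof}

For $t\in L_v$, let $u_t$ generate the Lie algebra of the kernel of $X_t\to B_v$. At the vertex, $u_t=v$.

\begin{lem}\label{pencil}\mbox{}
\begin{enumerate}[a)]
\item The Hodge line bundle has degree $p-1$ on $L_v$.
\item The Kodaira--Spencer class of $L_v$ at $t$ is a nonzero multiple of $u_t\otimes u_t$.
\item If $u_t$ is tangent to a proper factor of the ppav $X_t$, then every member of $L_v$ is decomposable.
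\end{enumerate}
\end{lem}

\begin{proof}
The family $X$ is the quotient of $Y_v\times L_v$ by the Frobenius kernel of $\cO(-1)$. As in \cite{mb}, this gives an exact sequence
$$0\to\cO(-1)\to\Lie Y_v\otimes\cO\to\Lie X\to\cO(-p)\to0,$$
and a) follows.

The Kodaira--Spencer class $\kappa$ is a symmetric element of $\Lie X_t\otimes\Lie X_t$. The family maps to the constant family $B_v$. By functoriality, $\kappa$ is killed by $\Lie X_t\to\Lie B_v$ applied to the first factor. Hence $\kappa$ is a multiple of $u_t\otimes u_t$. If $\kappa=0$, the family is constant to first order. By rigidity, so is the isogeny $Y_v\to X_t$. This is absurd, because its kernel moves to first order.

If $X_t=X'\times X''$ with $u_t\in\Lie X'$, then $Y_v=Y'\times X''$ as a polarized variety, with $K_v\subset Y'$. So $X''$ is a factor of every member.
\end{proof}

\section{Supersingular plane quartics in a prescribed class}

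\subsection{Quartics in a pencil}

We keep the notation of Sec.~2. This subsection is devoted to the following theorem.

\begin{teor}\label{large}
Suppose that $\sqrt q\ge18(p-1)$, and that $n=4$ or $n\ge6$. Then the isogeny class of every superspecial principally polarized threefold $A/k$ contains a Jacobian.
\end{teor}

We need three facts about principally polarized threefolds $X$ in odd characteristic.

\begin{enumerate}
\item[(T1)] The form $\chi_{18}$ is a section of the $18$-th power of the Hodge line bundle. For $X/k$, its value is a nonzero square if and only if $X$ is the Jacobian of a plane quartic over $k$. If the value is a non-square, the twist of $X$ is such a Jacobian \cite[Prop.~2.3]{ritz}.
\item[(T2)] In a family with constant $2$-torsion there are $36$ even symmetric theta divisors. Their pull-backs by the zero section define the \emph{theta constants} $\theta$. They are sections of line bundles whose class is half the Hodge class, up to torsion \cite[I.5.1]{fc}. Locally $\chi_{18}$ is a unit times $\prod\theta$. (This is its definition over $\mathbb C$, and neither side vanishes identically modulo $p$.) No theta constant vanishes at the Jacobian of a plane quartic, and exactly one vanishes at a hyperelliptic Jacobian.
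\item[(T3)] If $\theta$ vanishes at $X$, let $Q$ be the quadratic term at the origin of an equation of the corresponding theta divisor. By the heat equation \cite{welters}, the derivative of $\theta$ in the direction $u\otimes u$ is a nonzero constant times $Q(u)$.
\end{enumerate}

The $2$-torsion is constant on $\cP\otimes\kb$, because the family is obtained from $A$ by isogenies of odd degree. By Lemma \ref{pencil}, each theta constant has degree $e=(p-1)/2$ on $L_v$, and $\chi_{18}$ has degree $18(p-1)$.

\begin{lem}\label{simple}
Suppose that $X_t$ is decomposable and that some member of $L_v$ is indecomposable. Then some theta constant has a simple zero at $t$ on $L_v$.

If $A$ is geometrically a product of three elliptic curves, and the three corresponding coordinates of $v\in\cC$ are nonzero, then $\chi_{18}|_{L_v}$ has a zero of order $9$ at the vertex.
\end{lem}

\begin{proof}
On a product of three elliptic curves, exactly nine theta constants vanish. Their forms $Q$ are the products $u_iu_j$ with $i\ne j$, each occurring three times.

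On the product of an elliptic curve and a Jacobian $J$ of genus $2$, exactly six vanish. Their forms are $u_1\ell(u')$, with $u'\in\Lie J$. Here $\ell$ runs over six pairwise non-proportional linear forms, one for each Weierstrass point.

In both cases, if all the forms vanish at $u_t$, then $u_t$ is tangent to a proper factor. The two assertions now follow from (T3) and Lemma \ref{pencil}.
\end{proof}

\begin{prop}\label{odd}
Suppose that $A\otimes\kb$ is not a hyperelliptic Jacobian. For all non-special $v\in\cC$, with at most $p^2-1$ exceptions, $\chi_{18}|_{L_v}$ is nonzero and has a zero of odd order.
\end{prop}

\begin{proof}
Let $v$ be non-special. It suffices to find a theta constant with a zero of odd order at some $t\in L_v$ other than the vertex. Indeed, $X_t$ is indecomposable by (S3), so no other theta constant vanishes at $t$.

Suppose first that $A$ is decomposable. By Lemma \ref{simple}, one theta constant has a simple zero at the vertex. Another one does not vanish there. They have the same degree on $L_v$, so the total orders of their zeros away from the vertex have different parities. One of them therefore has the required zero.

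Suppose now that $A\otimes\kb$ is the Jacobian of a plane quartic. No theta constant vanishes on the section of vertices. By (S2), the divisor of each one is defined in the total space of $\cO(2)$ by a monic polynomial
$$f=z^e+c_1z^{e-1}+\dots+c_e,\qquad c_i\in H^0(\cC\otimes\kb,\cO(2i)).$$
The resultant of two such polynomials is a section of $\cO(2e^2)$, so it vanishes at some $w\in\cC$. Thus two theta constants vanish at the same point of $L_w$, and the threefold at this point is decomposable. By Lemma \ref{simple}, one of the $36$ polynomials $f$ has a simple root over $w$.

If $e$ is odd, this $f$ has a root of odd order over every $v$. If $e$ is even, write $f=f_0^2+f_1$, with $f_0$ monic and $\deg f_1<e/2$. Then $f$ is a square over $v$ exactly when $f_1$ vanishes over $v$. Some coefficient of $f_1$ is nonzero at $w$. It is a section of $\cO(2i)$ with $i\le e$, so it has at most $2e(p+1)=p^2-1$ zeros.
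\end{proof}

\begin{lem}\label{weil}
Let $v\in\cC(k)$. Suppose that $\chi_{18}|_{L_v}$ is nonzero, has a zero of odd order, and has at most $\sqrt q$ distinct zeros. Then the classes of $A$ and of its twist both contain the Jacobian of a plane quartic.
\end{lem}

\begin{proof}
Write $\chi_{18}|_{L_v}=g_1g_2^2$ as a binary form over $k$, with $g_1$ squarefree of even degree $s_1\ge2$. Let $s$ be the number of its distinct zeros. By Weil's bound, each of the two nonzero square classes is taken by $g_1$ at no fewer than
$$\tfrac12\bigl(q+1-(s_1-2)\sqrt q-s_1\bigr)=\tfrac12(\sqrt q+1)(\sqrt q+1-s_1)$$
points of $L_v(k)$. At most $s-s_1$ of these points are zeros of $g_2$. At least $\frac12(\sqrt q+1)(\sqrt q+1-s)>0$ points remain, and we apply (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We may assume that $A$ is not a hyperelliptic Jacobian. By Lemma \ref{weil}, we only need $v\in\cC(k)$ such that $\chi_{18}|_{L_v}$ is nonzero and has a zero of odd order.

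If $n\ge6$, Lemma \ref{points} gives $|\cC(k)|>(p^3+1)+(p^2-1)$, and Proposition \ref{odd} applies.

If $n=4$, then $p\ge17$ and $|\cC(k)|\ge p^3+1$. If $\gamma$ is not a scalar on $\Lie A$, we conclude in the same way, since $p^3+1>(p+2)+(p^2-1)$. Suppose that it is a scalar. The order of $\gamma$ has no prime factor larger than $7$, so reduction modulo $p$ is injective on its eigenvalues. Hence $\gamma$ has eigenvalues $\zeta,\zeta^{-1}$, each three times, and the class contains the cube of an elliptic curve. We replace $A$ by this cube. At most $3(p+1)$ points of $\cC$ have a zero coordinate, and Lemma \ref{simple} applies to any other point of $\cC(k)$.
\end{proof}

\subsection{Minimal quartics over $\F_{p^2}$}

In this subsection $q=p^2$ and $p=4d+1$. We put $h=(p+1)/2=2d+1$, and $\bar y=y^p$ for $y\in k$.

\begin{teor}\label{min}
If $p\equiv1\pmod4$ and $p>1201$, there is a minimal plane quartic over $\F_{p^2}$.
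\end{teor}

Let $\Lambda$ be the set of the $2d$ values $\la$ for which $E_\la\colon w^2=x(x-1)(x-\la)$ is supersingular. It is stable under $\la\mapsto1-\la$ and $\la\mapsto1/\la$. By \cite[Prop.~2.2]{at1}, we have $\Lambda\subset k$ and $E_\la(k)\simeq(\Z/(p-1))^2$ for $\la\in\Lambda$. So $E_\la$ is minimal. Its $4$-torsion is rational, so $\la$ and $1-\la$ are squares in $k$.

The Hasse polynomial is the Legendre polynomial $P_{2d}(2\la-1)$. We have $P_{2d}(a)=P_{2d}(0)\,U(a^2)$ with $P_{2d}(0)\ne0$, where
$$U(y)={}_2F_1(-d,d+\tfrac12;\tfrac12;y)\in\F_p[y].$$
Thus $U$ has degree $d$, and its roots are the $d$ elements of
$$R=\{(2\mu-1)^2\mid\mu\in\Lambda\}\subset k\setminus\{0,1\}.$$
Since $-d\equiv d+\frac12\equiv\frac14\pmod p$, the hypergeometric equation and Pfaff's transformation read
\begin{equation}\label{ode}
y(1-y)U''+(\tfrac12-\tfrac32y)U'-\tfrac1{16}U=0,\qquad U(y)=(1-y)^d\,U\Bigl(\frac y{y-1}\Bigr).
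\end{equation}

The next lemma is a case of the known description of the Jacobians of Ciani quartics (cf. \cite{hlp,ohashi}).

\begin{lem}\label{ciani}
If $\la-y$ is a nonzero square in $k$ for some $\la\in\Lambda$ and $y\in R$, there is a minimal plane quartic over $k$.
\end{lem}

\begin{proof}
Write $y=a^2$ with $a=2\mu-1$ and $\mu\in\Lambda$, and put $c=2\la-1$. Let $G$ be the symmetric $3\times3$ matrix with diagonal entries $1$ and off-diagonal entries $a,a,c$. Its determinant
$$\Delta=(1-c)(1+c-2a^2)=4(1-\la)(\la-y)$$
is a nonzero square. Let $M$ be the adjugate of $G$, so that the adjugate of $M$ is $\Delta G$. The quartic $\sum M_{ij}x_i^2x_j^2=0$ is smooth, because all principal minors of $M$ are nonzero.

Its Jacobian is isogenous to the product of the Jacobians of its quotients by the three involutions $x_i\mapsto-x_i$. These quotients are $w^2=-\Delta(z^4-2bz^2+1)$ for $b=a,a,c$. The map $(z,w)\mapsto(-z^2,zw)$ sends such a curve onto $w^2=\Delta x(x^2+2bx+1)$. As $\Delta$ is a square, this curve is $2$-isogenous to $w^2=x(x-2b-2)(x-2b+2)$. The substitution $x\mapsto2b+2-4x$ identifies the latter with $E_{(1+b)/2}$, which is minimal.
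\end{proof}

Let $W$ be the set of $y\in k$ such that $y$ and $1-y$ are nonzero squares, and such that $\la-y$ is not a nonzero square for any $\la\in\Lambda$. If there is no minimal quartic, we shall see that $W$ contains three images of $R$. The next two lemmas show that it is too small for this.

\begin{lem}\label{small}
$|W|\le h+2$.
\end{lem}

\begin{proof}
For $u\in k$ we have $\bar u^h=u^{(q-1)/2}u^h$. Hence, for $y\in W$ and $x\in\Lambda\cup\{0,1\}$,
\begin{equation}\label{conj}
(\bar y-\bar x)^h=\eps_x(y-x)^h,\qquad\eps_0=\eps_1=1,\quad\eps_\la=-1\ \ (\la\in\Lambda).
\end{equation}
Suppose that $W$ has a subset $W'$ with $h+3$ elements. There are $h+1$ values of $x$, and $h<p$. So the polynomials $(T-x)^h$ span all polynomials of degree at most $h$, and so do the $(T-\bar x)^h$. By (\ref{conj}), the space $V\subset k^{W'}$ spanned by $1,y,\dots,y^h$ is also spanned by $1,\bar y,\dots,\bar y^h$.

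Put $\omega(y)=\prod_{y'\in W'\setminus\{y\}}(y-y')^{-1}$. The orthogonal complement of $V$ has the basis $\omega,\omega y$, and also the basis $\bar\omega,\bar\omega\bar y$. Therefore
$$\bar y=\frac{\alpha y+\beta}{\alpha'y+\beta'}\quad\text{on }W',\qquad\alpha\beta'\ne\alpha'\beta.$$
If $\alpha'\ne0$, then $1/(\alpha'y+\beta')$ is a linear combination of $1$ and $\bar y$. So it agrees on $W'$ with a polynomial $f$ of degree at most $h$. Then $(\alpha'T+\beta')f(T)-1$ is a nonzero polynomial of degree at most $h+1$ with $h+3$ roots, which is impossible.

We may thus write $\bar y=\alpha y+\beta$. Now (\ref{conj}) is an identity between polynomials of degree $h$ in $y$. Its leading coefficients give $\eps_x=\alpha^h$ for all $x$, a contradiction.
\end{proof}

\begin{lem}\label{overlap}
If $p>47$, then $|R\cap(1-R)|\le d/4+24$.
\end{lem}

\begin{proof}
Put $U_0(y)=U(y)$, $U_1(y)=U(1-y)$ and $\delta=y(1-y)\,\partial_y$. By (\ref{ode}), the column vectors $\mathbf u_i=(U_i,yU_i')$ satisfy $\delta\mathbf u_i=D_i\mathbf u_i$, where
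$$D_0=\begin{pmatrix}0&1-y\\y/16&(1+y)/2\end{pmatrix},\qquad D_1=\begin{pmatrix}0&1-y\\y/16&y/2\end{pmatrix}.$$
Let $D$ be the operator that $D_0$ and $D_1$ induce, by the Leibniz rule, on the module $\Sym^6\otimes\Sym^6$ of rank $49$. Put $\nabla=\delta-D$. The vector $\mathbf s=\mathbf u_0^6\otimes\mathbf u_1^6$ satisfies $\nabla\mathbf s=0$. With $\mathbf e=(0,1)$, define
$$\xi_j=\nabla^j(\mathbf e^6\otimes\mathbf e^6),\qquad\Phi=\det(\mathbf s,\xi_0,\dots,\xi_{47})\in k[y].$$
The entries of $\mathbf s$ have degree at most $12d$, and those of $\xi_j$ have degree at most $j$. So $\deg\Phi\le12d+\binom{48}2$.

We claim that $\Phi\ne0$. At $y=0$ we have $\xi_j(0)=(-D(0))^j\xi_0$. The matrix $D_0(0)$ has eigenvalues $0$ and $1/2$, the matrix $D_1(0)$ is nilpotent, and $\mathbf e$ is a cyclic vector for both. Hence $D(0)$ consists of seven Jordan blocks of size $7$, with the distinct eigenvalues $i/2$ for $0\le i\le6$, and $\xi_0$ has a cyclic component in each block. It follows that $\xi_0,\dots,\xi_{48}$ is a basis over $k(y)$. If $\Phi=0$, then $\mathbf s=c_0\xi_0+\dots+c_j\xi_j$ with $j\le47$ and $c_j\ne0$. But then $\xi_{j+1}$ has coefficient $c_j$ in $\nabla\mathbf s=0$. This proves the claim.

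Let $y_0\in R\cap(1-R)$. Then $\mathbf s(y_0)$ is proportional to $\xi_0$. By induction on $j$, the polynomial $\delta^j\Phi$ is a $k[y]$-linear combination of determinants
$$\det(\mathbf s,\xi_{i_0},\dots,\xi_{i_{47}}),\qquad i_0<\dots<i_{47},\quad\sum i_\nu\le\binom{48}2+j.$$
For $j\le47$ these conditions force $i_0=0$, so $\delta^j\Phi$ vanishes at $y_0$. Since $y_0\ne0,1$ and $p>47$, the polynomial $\Phi$ has a zero of order at least $48$ at $y_0$. The bound on $\deg\Phi$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Suppose that there is no minimal quartic. For $y=(2\mu-1)^2\in R$, both $y$ and $1-y=4\mu(1-\mu)$ are nonzero squares. By Lemma \ref{ciani}, $R\subset W$.

The set $W$ is stable under $y\mapsto1-y$. It is also stable under $y\mapsto1/y$, because $\la-1/y=(\la/y)(y-1/\la)$. Hence it is stable under the map $\sigma(y)=1/(1-y)$, which has order $3$. By (\ref{ode}), $R$ is stable under $y\mapsto y/(y-1)$, so $\sigma R=1-R$. The three pairwise intersections of $R$, $\sigma R$, $\sigma^2R$ have the same size. Lemmas \ref{small} and \ref{overlap} now give
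$$2d+3\ge|W|\ge3d-3(d/4+24).$$
This means $d\le300$, that is, $p\le1201$.
\end{proof}

\section{The classes that contain a Jacobian}

\begin{teor}\label{neg}
For every odd $q$, the classes {\rm(i)}, {\rm(ii)}, {\rm(iii)} contain no Jacobian.
\end{teor}

\begin{proof}
Let $X$ be a ppav in one of these classes. It contains an elliptic curve $E$ and a complementary simple surface $S$. The polarization restricts to $N$ times the principal polarization on $E$, for some $N\ge1$, and its restriction to $S$ has kernel $E\cap S=E[N]$. If $N=1$, then $X$ is decomposable. For $n$ even, $\gamma=\pi/\sqrt q$ acts on the $\ell$-adic Tate modules for $\ell\ne p$.

(i) After twisting, we may assume that $\gamma$ has the cyclotomic polynomial $\Phi_5$ as characteristic polynomial on $S$. On $E$ it is a root of unity of order $1$, $2$, $3$, $4$ or $6$, and $\Phi_5(\gamma)$ is a unit there unless $\gamma=1$. So a prime $\ell\ne p$ dividing $N$ must be $5$, and $\gamma$ must fix $E[5]\subset S[5]$ pointwise. But $T_5S$ is free of rank one over $\Z_5[\zeta_5]$, so $\gamma$ fixes only five points of $S[5]$. Thus $N$ is a power of $p$.

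Let $Z\to X$ be the isogeny of (S4). By uniqueness it is defined over $k$, and $\gamma$ is an automorphism of $Z$. If the $a$-number of $X$ is $1$ or $3$, then $Z$ has a principal polarization over $k$, so $\gamma$ acts linearly on the associated Fermat curve. The group of such automorphisms is $\mathrm{PGU}_3(\F_p)$, whose order $p^3(p^2-1)(p^3+1)$ is prime to $5$. Yet the ratio of two eigenvalues of $\gamma$ on $\Lie Z$ has order divisible by $5$.

So the $a$-number is $2$. The idempotents of $\Z_p[\gamma]$ give an orthogonal decomposition $Z[p^\infty]=Z_1\times Z_2$, where $Z_1$ maps onto $E[p^\infty]$. The polarization of $Z_1$ has kernel $Z_1[p^j]$ for some $j$. This kernel lies in $\alpha_p^2$, so $j=0$. Hence $p\nmid N$, and $N=1$.

(ii) Since $\Phi_{12}(\pm1)=1$, the integer $N$ is a power of $p$. For the surface $S$, the field $\Q(\pi)=\Q(\zeta_{12})$ contains $\Q(\sqrt{-3})$, in which $p$ splits. By Lemma \ref{split}, $S$ is isogenous to a ppav. This contradicts \cite{hmnr}, so the class contains no ppav at all.

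(iii) The endomorphism $\bar\pi=p/\pi$ equals $-\pi$ on $E$ and $\pi$ on $S$. So $2\pi$ kills $E[N]$, whence $N^2\mid4p$ and $N\le2$. Suppose that $N=2$. On $T_2S\otimes\Q$ the endomorphism $\pi$ is self-adjoint for the alternating Weil pairing, so $\langle\pi x,x\rangle=0$ for all $x$. The same holds for the induced perfect pairing on the kernel $E[2]$ of the polarization of $S$. Thus $\pi$ preserves every line of $E[2]$, so it acts trivially. Then $4$ divides $|E(k)|=p+1$, a contradiction.
\end{proof}

\begin{teor}\label{pos}
Suppose that $n$ is odd and $p\ge7$, or that $\sqrt q\ge18(p-1)$. Then every other isogeny class of supersingular threefolds over $k$ contains a Jacobian.
\end{teor}

\begin{proof}
By Proposition \ref{rep}, the class contains a superspecial ppav $A$. If $n$ is even or $p\le5$, the hypothesis implies that $n=4$ or $n\ge6$, and Theorem \ref{large} applies.

Let $n$ be odd and $p\ge7$. The simple classes occur only for $p=7$, and are settled by Proposition \ref{rep}. The others have
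$$F=(x^2+q)(x^4+bx^2+q^2),\qquad b\in\{0,\pm q,\pm2q\}.$$
Each of them is its own twist, so it is enough to find an indecomposable ppav in the class. By (S3), it is enough to find a non-special point of $\cC(k)$. The eigenvalues of $\gamma$ are $1$ and the roots $\zeta^{\pm1}$ of $x^2-(b/q)x+1$. So the order of $\gamma$ divides $12$, and $|\cC(k)|=q+1$ by Lemma \ref{points}.

If $b=2q$, the class contains the Jacobian of Ibukiyama's curve \cite{ibu}. If $b\ne2q$ and $n\ge3$, then $\gamma$ is not a scalar on $\Lie A$, and at most $p+2<q+1$ rational points of $\cC$ are special.

Let $n=1$ and $b\in\{0,\pm p\}$. On the Dieudonn\'e module $M$ of $A$, the operator $\mathsf F$ gives a linear isomorphism $M/\mathsf FM\to\mathsf FM/pM$ which commutes with $\gamma$. These two spaces are dual to each other. Hence $\gamma$ has the three distinct eigenvalues $1,\zeta,\zeta^{-1}$ on $\Lie A$, and at most $3<p+1$ rational points of $\cC$ are special.

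There remains $n=1$, $b=-2p$, with $p\equiv3\pmod4$. The Fermat quartic over $\F_p$ has $\pi^2=-p$. Twist it by $\rho\colon(x:y:z)\mapsto(-y:x:z)$. The square of the new Frobenius is $-p\rho^2$. The quotient by $\rho^2$ has genus $1$, so this square has the eigenvalue $-p$ twice and the eigenvalue $p$ four times. The Weil polynomial of the twist is therefore $(x^2+p)(x^2-p)^2$.
\end{proof}

The list of exceptions is stable under $x\mapsto-x$. This answers the question of \cite{nr} on other characteristics, in the supersingular case and in the range of Theorem \ref{pos}.

\begin{cor}
Under the hypothesis of Theorem \ref{pos}, and in particular if $n>6$, a class of supersingular threefolds contains a Jacobian if and only if its quadratic twist does.
\end{cor}

\begin{cor}
Let $q$ be a square prime power, even or odd. A maximal curve of genus $3$ over $\F_q$ exists if and only if $q\notin\{4,16\}$. A minimal one exists if and only if $q\notin\{4,9,16,25,64\}$.
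\end{cor}

\begin{proof}
For $p=2$ this is \cite{nr}. For odd $p$, Theorem \ref{pos} gives both curves whenever $\sqrt q\ge18(p-1)$.

A superspecial hyperelliptic curve of genus $3$ has a maximal model over $\F_{p^2}$. With its quadratic twists, it gives both curves over every field of order $p^{2r}$. Such a curve exists for $7\le p<10^4$ by \cite[Theorem 1.2]{ookyn}. For $p\equiv3\pmod4$ with $p\ge7$ one can take $y^2=x^7-x$. Indeed, its Cartier--Manin matrix vanishes, because all exponents in $(x^7-x)^{(p-1)/2}$ are congruent to $(p-1)/2$ modulo $6$.

If $p\equiv1\pmod4$ and $p>1201$, only $q=p^2$ is left. There \cite{ibu} gives a maximal curve and Theorem \ref{min} gives a minimal one.

It remains to treat $q=9,25,81,625,729$. For $q=9,25$ a maximal curve exists by \cite{ibu}, and a minimal one does not because $q+1-6\sqrt q<0$.

For the other three fields, let $A=E^3$, where $E/\F_{p^2}$ has Frobenius $-p$. Choose a special $v$ with nonzero coordinates. By Lemma \ref{simple}, $\chi_{18}|_{L_v}$ has a zero of order $9$. Since $A[2]$ is rational over $\F_{p^2}$, the theta constants on $L_v$ are binary forms over $\F_{p^2}$. They have degree $1$ if $p=3$ and degree $2$ if $p=5$, so all their zeros lie in $L_v(k)$. If one of these zeros is a hyperelliptic Jacobian, we are done. Otherwise every zero of $\chi_{18}$ is decomposable, so it has order at least $6$. There are then at most $3(p-1)\le\sqrt q$ distinct zeros, and Lemma \ref{weil} gives both curves.
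\end{proof}

\end{document}
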